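\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tD}{\widetilde{\Delta}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{qs}{Question}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\numberwithin{equation}{section}

\title[Geodesics and uniqueness on complete K\"ahler manifolds]{Geodesic equations on complete K\"ahler manifolds and sharp uniqueness of scalar-flat metrics with conical ends}
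\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the geodesic equation, with a global $\C^{1,1}$ bound and decay estimates, on every complete K\"ahler manifold of bounded geometry. Under a decay condition that makes the energy finite, we prove convexity of the Mabuchi $K$-energy and uniqueness of constant scalar curvature metrics up to automorphisms. No model at infinity and no sign of the Ricci curvature is assumed. It follows that cohomologous scalar-flat K\"ahler metrics coincide if they approach the same Ricci-flat cone at any positive rate. On an arbitrary cone they coincide if their difference is $O(r^{-2})$, and the exponent $2$ is optimal in every dimension $n\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns geodesics of K\"ahler potentials on noncompact manifolds and the uniqueness of constant scalar curvature K\"ahler (cscK) metrics. Let $(X,J,\omega)$ be a connected, complete, noncompact K\"ahler manifold of complex dimension $n\geq2$. We always assume \emph{bounded geometry}: the curvature tensor and all its covariant derivatives are bounded. The injectivity radius may tend to zero. There is then a smooth proper function $r\geq1$ with bounded gradient and Hessian \cite{Tam}. Given $a\in[0,1]$, let $\C^\infty_\nu$ be the space of tensors $T$ with $|\nabla^kT|=O(r^{\nu-ak})$ for all $k\geq0$. Two more special settings will be considered.

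\begin{itemize}
\item $X$ is \emph{of type $(a,\ell)$} if $r$ can be chosen so that
\[
\Rm\in\C^\infty_{-2a},\qquad dr\in\C^\infty_0,\qquad \operatorname{Vol}\{r\leq R\}=O(R^\ell).
\]
\item $X$ is \emph{asymptotically conical} (AC) of rate $\tau>0$ if the complement of a compact set is identified with the end of a K\"ahler cone $(\RR_+\times Y,\,g_C=dr^2+r^2g_Y,\,J_C)$, with $Y$ compact and connected, so that
\[
|\nabla_C^k(g-g_C)|+|\nabla_C^k(J-J_C)|=O(r^{-\tau-k})\quad\text{for all }k\geq0.
\]
\end{itemize}
AC manifolds have type $(1,2n)$, and those with a flat cone are the asymptotically locally Euclidean (ALE) ones. The Taub--NUT metric has type $(1,3)$, asymptotically cylindrical metrics have type $(0,1)$, and the product of $\CC^k$ with a compact manifold has type $(0,2k)$.

Write $d^c=\frac i2(\bar\partial-\partial)$, $\omega_\psi=\omega+dd^c\psi$, $\Delta=\tr_\omega dd^c$ and $S(\omega)=\tr_\omega\Ric(\omega)$. Let $\C_b^\infty$ consist of the functions that are bounded together with all their derivatives. We use the potential spaces
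\begin{align*}
\HH_b&=\{\psi\in\C^\infty_b:\ \omega_\psi\geq c\,\omega\text{ for some }c>0\},\\
\HH_c&=\HH_b\cap\C^\infty_c,\qquad\HH_{-\gamma}=\HH_b\cap\C^\infty_{-\gamma}.
\end{align*}
On a manifold of type $(a,\ell)$ we call $\gamma$ \emph{admissible} if
\begin{equation}\label{adm}
\gamma>0,\qquad 2\gamma+4a>\ell .
\end{equation}
In the AC case this means $\gamma>n-2$.

Let $\Sigma=\{w\in\CC/i\mathbb Z:0\leq t\leq1\}$, where $t=w+\bar w$. A path $\varphi_t$ of functions on $X$ is identified with an $S^1$-invariant function $\Phi$ on $X\times\Sigma$, and we set $\Omega_\Phi=\omega+dd^c\Phi$. Following Semmes \cite{Semmes} and Donaldson \cite{Donaldson}, a \emph{geodesic} from $\psi_0$ to $\psi_1$ is a bounded continuous invariant solution of
\begin{equation}\label{geo}
\Omega_\Phi\geq0,\qquad\Omega_\Phi^{n+1}=0,\qquad\Phi|_{t=0,1}=\psi_{0,1},
\end{equation}
in the sense of Bedford--Taylor \cite{BT}. We write $\Psi$ for the linear path $\psi_t=(1-t)\psi_0+t\psi_1$.

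On compact manifolds \eqref{geo} was solved by Chen \cite{Chen}, and the $\C^{1,1}$ bound is due to Chu--Tosatti--Weinkove \cite{CTW}. Auvray \cite{Auvray} treated cusp ends. After work of Aleyasin \cite{Aleyasin}, Yao \cite{YaoGeo} constructed $\C^{1,1}$ geodesics on ALE manifolds. That paper also proves decay of $\varepsilon$-geodesics, with constants depending on $\varepsilon$; see \cite{YaoDisc} for the problem over a disc. Our first theorem removes the ALE hypothesis and gives decay of the geodesic itself.

\begin{mtheorem}\label{A}
Any $\psi_0,\psi_1\in\HH_b$ are joined by a unique geodesic $\Phi$, and $\|\Phi\|_{\C^{1,1}(X\times\Sigma)}\leq C$. Here $C$ depends only on $(X,\omega)$, on a positive lower bound for $\omega_{\psi_0},\omega_{\psi_1}$, and on bounds for $\psi_0,\psi_1$ and finitely many of their derivatives. If $|\nabla(\psi_1-\psi_0)|\leq Kr^{-\mu}$ with $\mu>0$, then
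\begin{equation}\label{decay}
|\varphi_t-\psi_t|+|\dot\varphi_t-\dot\psi_t|+|\nabla(\varphi_t-\psi_t)|^2\leq C'r^{-2\mu},
\end{equation}
where $C'$ depends in addition on $K$ and $\mu$. If $\psi_1-\psi_0$ has compact support, then so does $\Phi-\Psi$.
\end{mtheorem}

We turn to the Mabuchi $K$-energy. In the compact case its convexity along geodesics is a theorem of Berman--Berndtsson \cite{BB}; see also Chen--Li--P\u aun \cite{CLP}. On ALE manifolds, \cite{YaoGeo} proves convexity along $\varepsilon$-geodesics when $\Ric(\omega)\leq0$. The closest work to ours is Yao's recent paper \cite{YaoUniq}, which removes the sign condition. It proves convexity along geodesics on AC manifolds with Ricci-flat cone, assuming $\tau>n-1$, $S(\omega)\in L^1$ and $\gamma>2n-4$.

Fix a constant $\bar S$, with $\bar S=0$ if $a>0$. The $K$-energy has the form
\[
\K(\varphi)=\K_0(\varphi)-\int_X\varphi\,(S(\omega)-\bar S)\,\omega^n,
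\]
where $\K_0$, given in \eqref{K0}, collects the terms that are at least quadratic in $\varphi$.

\begin{mtheorem}\label{B}
Let $X$ be of type $(a,\ell)$, let $\gamma$ be admissible, and let $\varphi_t$ be the geodesic joining $\psi_0,\psi_1\in\HH_{-\gamma}$. Then $dd^c\varphi_t\in L^2$ for every $t$, and
\begin{equation}\label{Kt}
t\longmapsto\K_0(\varphi_t)-\int_X(\varphi_t-\psi_t)(S(\omega)-\bar S)\,\omega^n
\end{equation}
is finite, continuous and convex on $[0,1]$. If $r^{-\gamma}(S(\omega)-\bar S)\in L^1$, the same holds for $\K(\varphi_t)$, which differs from \eqref{Kt} by an affine function.
\end{mtheorem}

The AC range $\gamma>n-2$ cannot be enlarged for $n\geq3$. Indeed, on $\CC^n$ a potential equal to a nonzero multiple of $r^{2-n}$ near infinity has infinite $K$-energy.

\begin{mtheorem}\label{Cthm}
Let $X$ be of type $(a,\ell)$, let $\gamma$ be admissible, and let $\psi\in\HH_{-\gamma}$. If $\omega$ and $\omega_\psi$ are both cscK, then $\omega_\psi=\sigma^*\omega$, where $\sigma$ is a composition of flows of holomorphic vector fields that tend to zero at infinity.
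\end{mtheorem}

On AC manifolds both the automorphism and the hypothesis on the potential can be removed. In \cite{YaoUniq}, scalar-flat metrics are shown to be unique in their class in the ALE case, and in the AC case when the cone is Ricci-flat and $\tau>n-1$. The optimal hypotheses for AC uniqueness are left open there. As that paper points out, a K\"ahler class with nonzero restriction to $Y$ forces $\tau\leq2$, so its theorem covers no such class when $n\geq3$. We prove the following.

\begin{mtheorem}\label{D}
Let $\omega_0,\omega_1$ be cohomologous scalar-flat K\"ahler forms on $(X,J)$. Suppose that both are AC of some rate $\tau>0$, for the same cone and the same identification of the end. Then $\omega_0=\omega_1$ in each of the following cases.
\begin{enumerate}
\item[(i)] The cone is Ricci-flat. This is automatic if $n=2$.
\item[(ii)] The cone is arbitrary and $\omega_1-\omega_0\in\C^\infty_{-2+\epsilon}$ for some $\epsilon<\epsilon_0$, where $\epsilon_0>0$ depends only on the cone. In particular, $\tau\geq2$ suffices.
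\end{enumerate}
\end{mtheorem}

The exponent $2$ cannot be lowered uniformly over all cones.

\begin{mtheorem}\label{E}
For every $n\geq3$ and $\epsilon>0$ there are a scalar-flat AC K\"ahler manifold $(X,\omega)$ of dimension $n$ and a curve of scalar-flat metrics $\omega_s=\omega+dd^c\psi_s$ through $\omega$, with $\psi_s\in\C^\infty_\epsilon$, such that for $s\neq0$ no biholomorphism pulls $\omega$ back to $\omega_s$.
\end{mtheorem}

The proofs rest on three points. First, we replace the $\varepsilon$-geodesic equation by a twisted one, along which the $K$-energy is almost convex whatever the Ricci curvature is (Section \ref{secconv}). No Bergman kernels are needed. Second, by varying one endpoint we show that the initial velocity of a geodesic between cscK metrics solves the linearized equation (Section \ref{secuniq}). This replaces the perturbation argument of \cite{BB,YaoUniq}, and it does not require solving a linear equation on $X$. Third, we prove a gap for the indicial roots of the Lichnerowicz operator on every scalar-flat K\"ahler cone (Section \ref{secAC}). Approximation by compactly supported geodesics, the relative entropy, and an entropy bound for the complex Hessian are already used in \cite{YaoUniq}.

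Finally, it is asked in \cite{YaoGeo} whether the Ricci form of an ALE K\"ahler metric must vanish or be of mixed type. The answer is yes. The case $\Ric\geq0$ also follows from work of Liu \cite{Liu}.

\begin{mtheorem}\label{F}
An AC K\"ahler metric with Ricci-flat cone that satisfies $\Ric\leq0$ or $\Ric\geq0$ is Ricci-flat.
\end{mtheorem}

For flat cones, \cite{YaoUniq} also obtains uniqueness when the metrics and their scaled derivatives converge without any rate. We do not treat that situation.

\begin{qs}
Does Theorem \ref{D}(i) hold on every Ricci-flat cone without a rate of convergence?
\end{qs}

\section{Approximate geodesic equations and a priori estimates up to $\C^{1,1}$}

Every point of $X$ is the image of the origin under a local biholomorphism from the unit ball $B\subset\CC^n$, such that the pulled-back metrics are uniformly equivalent to the Euclidean one and uniformly bounded in every $\C^k$ \cite{WuYau}. Local estimates are always made in these charts.

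Put $\kappa=i\,dw\wedge d\bar w$. For a smooth path with $\omega_\varphi>0$,
\begin{equation}\label{schur}
\Omega_\Phi^{n+1}=(n+1)f\,\omega_\varphi^n\wedge\kappa,\qquad f=\ddot\varphi-|\partial\dot\varphi|^2_{\omega_\varphi},
\end{equation}
and $\Omega_\Phi\geq0$ exactly when $f\geq0$. Given $\psi_0,\psi_1\in\HH_b$, set $\underline\Phi=\Psi-At(1-t)$ and $\Theta=\Omega_{\underline\Phi}$. We take $A$ so large that $\Theta$ is uniformly equivalent to $\omega+\kappa$.

\begin{pro}\label{dir}
Let $G\in\C^\infty_b(X\times\Sigma)$ be invariant, with $G\leq0$. There is an invariant $\Phi\in\C_b^\infty$ such that
\[
\Omega_\Phi>0,\qquad\Omega_\Phi^{n+1}=e^G\Theta^{n+1},\qquad\underline\Phi\leq\Phi\leq\Psi .
\]
Its $\C^2$ norm is bounded in terms of $\|dG\|_{\C^1}$ and the data in Theorem \ref{A}, independently of $\inf G$.
\end{pro}

\begin{proof}
We follow the scheme of \cite{Chen,YaoGeo} and run the continuity method along $sG$, $0\leq s\leq1$, starting from $\underline\Phi$. For a solution in $\C^\infty_b$, write $\Omega=\Omega_\Phi$, $\tD=\tr_\Omega dd^c$ and $v=\Phi-\underline\Phi$. The operator $\tD$ is uniformly elliptic.

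\emph{Openness.} If $h$ is bounded and $\tD h\geq0$, then
\begin{equation}\label{mp}
\sup_{X\times\Sigma}h=\sup_{X\times\partial\Sigma}h .
\end{equation}
Indeed, for $0<\delta'\ll\delta$ the function $h-\delta t(1-t)-\delta'r$ is strictly subharmonic and attains its maximum. The linear Dirichlet problem is solved by exhaustion, using multiples of $t(1-t)$ as barriers and the Schauder estimates. Hence $\tD$, with zero boundary values, is an isomorphism between uniform H\"older spaces. The implicit function theorem and elliptic regularity give openness.

\emph{The $\C^0$ estimate.} The arithmetic-geometric mean inequality gives $\tr_\Omega\Theta\geq n+1$. So $\tD v\leq0$, and $v\geq0$ by \eqref{mp}. Convexity in $t$ gives $\Phi\leq\Psi$. These bounds also control $\nabla v$ on the boundary.

\emph{Interior estimates.} We use three known computations at a maximum point. Their test functions are
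\[
\log|\partial v|_\Theta^2-h_1(v),\qquad\log\tr_\Theta\Omega-Cv,\qquad\log\lambda_{\max}(\nabla^2v)+h_2(|\partial v|^2_\Theta)-Cv,
\]
with explicit bounded functions $h_1,h_2$. They are due to B\l ocki \cite{Blocki}, Yau \cite{Yau} and Chu--Tosatti--Weinkove \cite{CTW}, respectively. In each case, at an interior maximum the argument of the logarithm is bounded above. The bound depends only on the curvature of $\Theta$ and its derivatives, on $\sup|v|$, on $\|dG\|_{\C^1}$, on an upper bound for $G$, and on the preceding estimates in the list.

To apply them here, take a maximizing sequence $(x_j,w_j)$ for the test function and pull everything back to $B\times\Sigma$ by the charts at $x_j$. Since $v\in\C^\infty_b$, a subsequence converges smoothly to a solution of an equation of the same form, with the same bounds on the data. The limiting test function attains the original supremum at a point $(0,w_\infty)$. Either this point is interior and the computation applies, or the supremum is bounded by the boundary values. This proves the gradient estimate and reduces the $\C^2$ estimate to the boundary.

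\emph{The boundary estimate.} We use Guan's barrier \cite{Guan}. Choose $N$ with $(\frac12\Theta+2N\kappa)^{n+1}\geq\Theta^{n+1}$. Then $b=v+Nt(1-t)\geq0$ satisfies $\tD b\leq-\frac12\tr_\Omega\Theta$. Let $x$ be a real coordinate on $B$. Differentiating the equation gives $|\tD\partial_xv|\leq C\tr_\Omega\Theta$. For $C_1\gg C_2\gg1$, the functions $C_1b+C_2|z|^2\pm\partial_xv$ are therefore superharmonic on $B\times\Sigma$ and nonnegative on its boundary. They vanish on $\{0\}\times\partial\Sigma$, so $\partial_t\partial_xv$ is bounded there. The tangential derivatives of $v$ vanish, and \eqref{schur} bounds $\ddot\varphi$.

\emph{Closedness.} For fixed $G$ the equations are now uniformly elliptic. The interior and boundary $\C^{2,\alpha}$ estimates \cite{CKNS} and Schauder theory bound all derivatives.
\end{proof}

\begin{lem}\label{comp}
Let $\Phi$ be a geodesic, and let $V$ be bounded and continuous with $\Omega_V\geq0$. If $V\leq\Phi$ on $X\times\partial\Sigma$, then $V\leq\Phi$.
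\end{lem}

\begin{proof}
For small $c>0$ and large $C$, the function $V_*=t^2-cr-C$ satisfies $\Omega_{V_*}>0$ and $V_*\leq V$. Put $V_\delta=(1-\delta)V+\delta V_*$. If the claim fails, then for small $\delta$ the difference $V_\delta-\Phi$ has a positive interior maximum. In coordinates $z$ centered there, $V_\delta-\eta|z|^2$ is still $\omega$-plurisubharmonic for small $\eta>0$, and $V_\delta-\eta|z|^2-\Phi$ has a strict maximum. This contradicts the comparison principle of \cite{BT} on a small ball.
\end{proof}

The lemma also applies on subintervals of $[0,1]$. It gives uniqueness and, for two geodesics $\Phi,\Phi'$,
\begin{equation}\label{stab}
\|\Phi-\Phi'\|_\infty\leq\max_{i=0,1}\|\psi_i-\psi_i'\|_\infty .
\end{equation}
With $N=\|\psi_1-\psi_0\|_\infty$, comparison with $\psi_0-Nt$ and $\psi_1-N(1-t)$, together with convexity in $t$, gives
\begin{equation}\label{speed}
|\dot\varphi_t|\leq\|\psi_1-\psi_0\|_\infty .
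\end{equation}

Fix $\beta\geq0$ with $\Ric(\omega)\leq\beta\omega$. For small $\varepsilon>0$ we solve successively
\begin{equation}\label{Eeps}
\Omega_{U_\varepsilon}^{n+1}=\varepsilon(\omega+\kappa)^{n+1},\qquad
\Omega_{\Phi_\varepsilon}^{n+1}=\varepsilon e^{-\beta U_\varepsilon}(\omega+\kappa)^{n+1},
\end{equation}
both with boundary values $\psi_0,\psi_1$. The first is the usual $\varepsilon$-geodesic equation. Proposition \ref{dir} bounds $U_\varepsilon$ in $\C^2$ uniformly in $\varepsilon$, and then does the same for $\Phi_\varepsilon$. Monge--Amp\`ere products are weakly continuous under locally uniform convergence \cite{BT}, so every subsequential limit solves \eqref{geo}. By uniqueness, both families converge to the same geodesic in $\C^1_{\rm loc}$, up to the boundary. This proves the first assertion of Theorem \ref{A}.

We also need a bound that survives when the endpoints degenerate. In the compact case it is due to He \cite{He}.

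\begin{lem}\label{he}
The geodesic joining $\psi_0,\psi_1\in\HH_b$ satisfies $\omega_{\varphi_t}\leq\Lambda\omega$, where $\Lambda$ depends only on $(X,\omega)$, $\sup|\psi_i|$ and $\sup\Delta\psi_i$.
\end{lem}

\begin{proof}
Let $\Omega=\Omega_{U_\varepsilon}$, so that $\Ric(\Omega)=\Ric(\omega)$. For a reference K\"ahler metric $\hat\omega$ with curvature $\hat R$, the Aubin--Yau inequality reads
\[
(\tr_{\hat\omega}\Omega)\,\tD\log\tr_{\hat\omega}\Omega\geq-\tr_{\hat\omega}\Ric(\Omega)+\Omega^{i\bar j}\Omega_{k\bar l}\hat R_{i\bar j}{}^{k\bar l}.
\]
Take $\hat\omega=\omega+N\kappa$ and let $N\to\infty$. The spatial trace $T=n+\Delta U_\varepsilon$ satisfies $1/T\leq\tr_\Omega\omega$. We obtain $\tD\log T\geq-C_0\tr_\Omega\omega$, with $C_0$ depending only on $\omega$. Hence, for small $\varepsilon$,
\[
\tD\big(\log T-(C_0+1)U_\varepsilon+\tfrac12t^2\big)\geq(n+1)\big(\varepsilon^{-1/(n+1)}-C_0-1\big)\geq0 .
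\]
Apply \eqref{mp}, use $U_\varepsilon\leq\Psi$, and let $\varepsilon\to0$.
\end{proof}

\section{The asymptotic behavior of geodesics}

Let $\chi_R$ be a fixed smooth cutoff function of $r/R$, with values in $[0,1]$, equal to $1$ for $r\leq R$ and to $0$ for $r\geq2R$. The following barrier is a subsolution of the nonlinear equation, so no ellipticity constant enters.

\begin{lem}\label{bar}
Suppose that $\omega_{\psi_i}\geq c\,\omega$. Let $W\geq0$ be a bounded smooth function on $X$ with
\[
dd^cW\leq\tfrac c4\,\omega,\qquad|\partial(\psi_1-\psi_0)|^2+|\partial W|^2\leq\tfrac c2W .
\]
Then $V=\Psi-(b+t(1-t))W$ satisfies $\Omega_V\geq0$ for every $b\in[0,1]$.
\end{lem}

\begin{proof}
On each slice $\omega_V\geq\frac c2\omega$. Therefore
\[
|\partial\dot V|^2_{\omega_V}\leq\tfrac4c\big(|\partial(\psi_1-\psi_0)|^2+|\partial W|^2\big)\leq2W=\ddot V .\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{A}]
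For such a $W$, Lemma \ref{comp} and convexity in $t$ give
\[
-t(1-t)W\leq\Phi-\Psi\leq0,\qquad|\dot\Phi-\dot\Psi|\leq W .
\]
If $\psi_1-\psi_0$ has compact support, take $W=E\chi_R^2$. If $|\nabla(\psi_1-\psi_0)|\leq Kr^{-\mu}$, take
\begin{equation}\label{W}
W=E(1+r/R)^{-2\mu},\qquad\text{so that}\quad E(2r)^{-2\mu}\leq W\leq ER^{2\mu}r^{-2\mu}.
\end{equation}
In both cases $|\partial W|^2\leq CER^{-2}W$ and $|dd^cW|\leq CE/R$ for $R\geq1$. The hypotheses of Lemma \ref{bar} hold once we choose first $E$ and then $R$ large.

On a complete manifold, Taylor's formula along geodesics gives Glaeser's inequality:
\begin{equation}\label{gl}
h\geq0,\quad|\nabla^2h|\leq C\quad\Longrightarrow\quad|\nabla h|^2\leq2Ch .
\end{equation}
Applying it to $h=\psi_t-\varphi_t$ completes the proof of \eqref{decay}.
\end{proof}

\section{Convexity of the Mabuchi $K$-energy}\label{secconv}

Write $\rho=\Ric(\omega)$ and $e^F=\omega_\varphi^n/\omega^n$. For a compactly supported $\C^{1,1}$ function $\varphi$ with $\omega_\varphi\geq0$, the $K$-energy is given by the Chen--Tian formula
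\begin{equation}\label{CT}
\K(\varphi)=\int_X\Big(F\omega_\varphi^n-\varphi\rho\wedge\sum_{j=0}^{n-1}\omega_\varphi^j\wedge\omega^{n-1-j}+\frac{\bar S\varphi}{n+1}\sum_{j=0}^n\omega_\varphi^j\wedge\omega^{n-j}\Big).
\end{equation}
Its differential at $\psi\in\HH_c$ is $d\K_\psi(u)=-\int_Xu\,(S(\omega_\psi)-\bar S)\,\omega_\psi^n$. Expanding in powers of $dd^c\varphi$ and integrating by parts gives the decomposition in the introduction, with
\begin{equation}\label{K0}
\K_0(\varphi)=\Ent(\varphi)+\int_Xi\partial\varphi\wedge\bar\partial\varphi\wedge T_\varphi .
\end{equation}
Here $\Ent(\varphi)=\int_X(Fe^F-e^F+1)\,\omega^n$ and
\[
T_\varphi=\sum_{k=2}^n\binom nk\rho\wedge(dd^c\varphi)^{k-2}\wedge\omega^{n-k}-\frac{\bar S}{n+1}\sum_{k=2}^{n+1}\binom{n+1}k(dd^c\varphi)^{k-2}\wedge\omega^{n+1-k}.
\]
We take \eqref{K0} as the definition when the support is not compact. The integrand of $\Ent$ is a nonnegative convex function of $e^F$. It is comparable to $(e^F-1)^2$ when $e^F$ is bounded.

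The next lemma is the reason for the second equation in \eqref{Eeps}. Volume forms weighted by the geodesic itself also occur in \cite{BB,CLP}, where they serve to truncate the entropy. Here we put such a weight into the equation.

\begin{lem}\label{point}
Let $\Omega=\Omega_{\Phi_\varepsilon}$, and let $F$ be computed along $\Phi_\varepsilon$. On $X\times\Sigma$,
\[
(dd^cF-\rho)\wedge\Omega^n\geq-\beta\,\Omega_{U_\varepsilon}\wedge\Omega^n .
\]
\end{lem}

\begin{proof}
Let $\varphi$ denote the slices of $\Phi_\varepsilon$. Put $u=\dot\varphi$ and $P=dd^cF-\rho$. Work at the center of normal coordinates for $\omega_\varphi$, whose Ricci tensor is $R_{i\bar j}$. The vector $Z=\partial_w-u_{\bar i}\partial_i$ is $\Omega$-orthogonal to $X$ and has squared length $f$. Thus
\[
f\tr_\Omega P=P_{Z\bar Z}+f\tr_{\omega_\varphi}(P|_X).
\]
Locally $P=dd^c\log\det(\omega_\varphi)$, so
\[
P_{Z\bar Z}=\Delta_\varphi\ddot\varphi-|u_{i\bar j}|^2-2\re\big(u_{\bar i}(\Delta_\varphi u)_i\big)-R_{i\bar j}u_{\bar i}u_j=\Delta_\varphi f+|u_{ij}|^2 .
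\]
The last equality is the Bochner formula for $|\partial u|^2$; compare \cite{Schumacher}. By \eqref{schur} and \eqref{Eeps}, $F=\log\varepsilon-\beta U_\varepsilon-\log f$. Since $\rho\leq\beta\omega$, this gives $P|_X\geq-(dd^c\log f+\beta\Omega_{U_\varepsilon})|_X$. Hence
\[
f\tr_\Omega P\geq\Delta_\varphi f-f\Delta_\varphi\log f-\beta f\tr_{\omega_\varphi}(\Omega_{U_\varepsilon}|_X)\geq-\beta f\tr_\Omega\Omega_{U_\varepsilon},
\]
because $\Delta_\varphi f-f\Delta_\varphi\log f=|\partial f|^2/f$ and $\Omega_{U_\varepsilon}\geq0$.
\end{proof}

\begin{pro}\label{cpt}
The geodesic joining $\psi_0,\psi_1\in\HH_c$ satisfies
\begin{gather}
\K(\varphi_t)\leq(1-t)\K(\psi_0)+t\K(\psi_1),\label{chord}\\
d\K_{\psi_0}(\dot\varphi_0)\leq\K(\psi_1)-\K(\psi_0)\leq d\K_{\psi_1}(\dot\varphi_1).\label{slope}
\end{gather}
\end{pro}

\begin{proof}
Let $V=\Psi-t(1-t)W$ be the compactly supported barrier of the previous section. Choose a compact set $K$ containing the supports of $W,\psi_0,\psi_1$. Choose $0\leq\chi\in\C_c^\infty(X)$ equal to $1$ near $K$. Keep the notation of Lemma \ref{point} and define
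\[
\Xi=F\Omega^n-\Phi_\varepsilon\rho\wedge\sum_{j=0}^{n-1}\Omega^j\wedge\omega^{n-1-j}+\frac{\bar S\Phi_\varepsilon}{n+1}\sum_{j=0}^n\Omega^j\wedge\omega^{n-j}.
\]
Let $\pi_*$ denote integration over $X$, and put $m(t)=\pi_*(\chi\Xi)$.

\subsubsection*{Step 1: Differentiating the localized energy}
We have
\begin{align*}
dd^c\Xi&=(dd^cF-\rho)\wedge\Omega^n+\tfrac{\bar S}{n+1}\Omega^{n+1},\\
dd^c(\chi\Xi)&=\chi\,dd^c\Xi-dd^c\chi\wedge\Xi+2\,d(d^c\chi\wedge\Xi).
\end{align*}
Write the invariant $1$-form $2\pi_*(d^c\chi\wedge\Xi)$ as $e(t)\,d^ct+\tilde e(t)\,dt$. Then $\hat m(t)=m(t)-\int_0^te$ satisfies
\begin{equation}\label{mhat}
\hat m''\,\kappa=\pi_*\big(\chi\,dd^c\Xi-dd^c\chi\wedge\Xi\big).
\end{equation}
On $(X\setminus K)\times\partial\Sigma$ both $F$ and $\Phi_\varepsilon$ vanish, so $e(0)=e(1)=0$.

\subsubsection*{Step 2: The error terms}
Choose $\delta=O(\varepsilon^{1/(n+1)})$ with $\Omega^{n+1}\leq(\delta\Theta)^{n+1}$. The function $V'=(1-\delta)V+\delta\underline\Phi$ has $\Omega_{V'}\geq\delta\Theta$. Hence $\tD(V'-\Phi_\varepsilon)\geq0$, and $V'\leq\Phi_\varepsilon$ by \eqref{mp}. Outside $K$ this gives
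\[
-\delta At(1-t)\leq\Phi_\varepsilon\leq0,\qquad\text{and so}\qquad\int_0^1\ddot\Phi_\varepsilon\,dt\leq2A\delta .
\]
The uniform $\C^2$ bound gives $F\leq C$ and $f\leq C$. The equation then implies $|F|\leq C|\log\varepsilon|$. Since $\Omega$ is positive and bounded, we also have $|\partial\dot\Phi_\varepsilon|_\omega^2\leq C\ddot\Phi_\varepsilon$, where $\partial$ acts on $X$.

The components of $\Xi$ containing exactly one of $dw,d\bar w$ are thus $O(|\log\varepsilon|\,\ddot\Phi_\varepsilon^{1/2})$. Those containing both are $O(|\log\varepsilon|\,\ddot\Phi_\varepsilon)$. Therefore
\[
\int_0^1|e|\,dt+\int_{X\times\Sigma}|dd^c\chi\wedge\Xi|\leq C\delta^{1/2}|\log\varepsilon|\longrightarrow0 .
\]

Next, $U_\varepsilon$ and $\Phi_\varepsilon$ converge locally uniformly to the same geodesic $\Phi$. So $\Omega_{U_\varepsilon}\wedge\Omega^n$ converges weakly in the interior to $\Omega_\Phi^{n+1}=0$. These measures are nonnegative and have uniformly bounded densities, whence
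\[
\int_{X\times\Sigma}\chi\,\Omega_{U_\varepsilon}\wedge\Omega^n\longrightarrow0 .
\]
By Lemma \ref{point} and \eqref{mhat}, the negative part of $\hat m''$ tends to zero in $L^1[0,1]$. Moreover $\hat m-m\to0$ uniformly, and $\hat m'=m'$ at the endpoints. It follows that
\begin{equation}\label{almost}
\begin{gathered}
m(t)\leq(1-t)m(0)+tm(1)+o(1),\\
m'(0)-o(1)\leq m(1)-m(0)\leq m'(1)+o(1).
\end{gathered}
\end{equation}

\subsubsection*{Step 3: Passing to the limit}
For $i=0,1$ we have $m(i)=\K(\psi_i)$. Split $u=\dot\Phi_\varepsilon|_{t=i}$ into a part supported in the interior of $\{\chi=1\}$ and a part supported off $K$. Off $K$, the variation of the integrand of \eqref{CT} is $(\Delta u-(S(\omega)-\bar S)u)\,\omega^n$. Hence
\[
m'(i)=-\int_X\chi u\,(S(\omega_{\psi_i})-\bar S)\,\omega_{\psi_i}^n+\int_Xu\,\Delta\chi\,\omega^n\longrightarrow d\K_{\psi_i}(\dot\varphi_i),
\]
since $\dot\varphi_i$ is supported in $K$. On each slice the Monge--Amp\`ere products converge weakly, with bounded densities. Convexity of $x\log x$ gives $\liminf m(t)\geq\K(\varphi_t)$. Now let $\varepsilon\to0$ in \eqref{almost}.
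\end{proof}

\begin{lem}\label{L2}
If $\phi\in\C^{1,1}$ has compact support and $0\leq\omega_\phi\leq\Lambda\omega$, then $\|dd^c\phi\|_{L^2}^2\leq C(n,\Lambda)\Ent(\phi)$.
\end{lem}

\begin{proof}
Let $x_i\in[0,\Lambda]$ be the eigenvalues of $\omega_\phi$, and put $p=\prod x_i$. The function $\sum x_i-np^{1/n}+(p-1)^2$ is nonnegative. It vanishes only at $(1,\dots,1)$, where its Hessian is positive definite. Since $np^{1/n}=n+(p-1)+O((p-1)^2)$, we get
\[
c\sum(x_i-1)^2\leq\Big(\sum x_i-n\Big)-(p-1)+C(p-1)^2 .
\]
The first two terms on the right integrate to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Put $\mu=\gamma+a$. Theorem \ref{A} gives $|\varphi_t-\psi_t|\leq Cr^{-2\mu}$, $|\varphi_t|\leq Cr^{-\gamma}$ and $|\nabla\varphi_t|\leq Cr^{-\mu}$. Apart from the entropy, all integrands in \eqref{Kt} are therefore $O(r^{-2\gamma-4a})$. This is integrable by \eqref{adm}.

Suppose that $t_0<t_1$ and that $dd^c\varphi_{t_0},dd^c\varphi_{t_1}\in L^2$. We claim that $dd^c\varphi_t\in L^2$ on $[t_0,t_1]$, and that \eqref{Kt} lies below its chord over this interval. Applying the claim first to $[0,1]$ and then to every subinterval proves finiteness and convexity.

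Let $\zeta_j=(1-1/j)\chi_{R_j}$. Then
\[
\omega+dd^c(\zeta_j\varphi_{t_i})=(1-\zeta_j)\omega+\zeta_j\omega_{\varphi_{t_i}}+O(R_j^{-\gamma-2a}).
\]
The error is supported in $\{R_j\leq r\leq2R_j\}$ and tends to zero in $L^2$. We let $R_j\to\infty$ so fast that this form is at least $\omega/(2j)$. Convolution in charts, patched by a partition of unity, converges in $\C^1$ and in $W^{2,2}$. It preserves upper and lower bounds for $dd^c$ up to an arbitrarily small error. We thus obtain $\phi_{j,t_i}\in\HH_c$, for $i=0,1$, with
\begin{gather*}
|\phi_{j,t_i}-\zeta_j\varphi_{t_i}|+|\nabla(\phi_{j,t_i}-\zeta_j\varphi_{t_i})|\leq j^{-1}r^{-2\mu},\\
\omega_{\phi_{j,t_i}}\leq C\omega,\qquad dd^c\phi_{j,t_i}\to dd^c\varphi_{t_i}\quad\text{in }L^2 .
\end{gather*}
In particular $\Ent(\phi_{j,t_i})\to\Ent(\varphi_{t_i})$.

Let $\phi_{j,t}$, $t_0\leq t\leq t_1$, be the geodesic with these endpoints. It converges uniformly to $\varphi_t$ by \eqref{stab}. Lemma \ref{he} bounds its spatial complex Hessian uniformly in $j$. We also have, uniformly in $j$,
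\begin{equation}\label{tail}
|\phi_{j,t}-\zeta_j\psi_t|\leq Cr^{-2\mu},\qquad|\nabla\phi_{j,t}|\leq Cr^{-\mu}.
\end{equation}
Indeed, the first inequality holds at $t_0$ and $t_1$. Its upper half extends to $[t_0,t_1]$ by convexity. For its lower half, apply Lemma \ref{bar} to the pair $\zeta_j\psi_0,\zeta_j\psi_1$, with $b=1$ and with $E$ large in \eqref{W}, and use Lemma \ref{comp}. The second inequality follows from the interior estimate $|\nabla h|\leq C(s^{-1}\sup|h|+s\sup|\Delta h|)$ on a ball of radius $s=r^{-\mu}$, applied to $h=\phi_{j,t}-\zeta_j\psi_t$.

Apply \eqref{chord} to $\phi_{j,t}$, and add the affine function $\int\zeta_j\psi_t(S(\omega)-\bar S)\,\omega^n$ to $\K(\phi_{j,t})$. Locally, the gradients converge uniformly, and the forms $T_{\phi_{j,t}}$ converge weakly with bounded coefficients. The tails are controlled by \eqref{tail}. So all terms other than the entropy converge to the corresponding terms of \eqref{Kt}. The entropy is lower semicontinuous and converges at the endpoints, which gives the chord inequality. The same inequality bounds $\Ent(\phi_{j,t})$ uniformly in $j$. Lemma \ref{L2} then gives $dd^c\varphi_t\in L^2$, proving the claim.

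Finally, the same limiting argument shows that \eqref{Kt} is lower semicontinuous in $t$. A finite, convex, lower semicontinuous function on $[0,1]$ is continuous.
\end{proof}

\section{Uniqueness of constant scalar curvature metrics}\label{secuniq}

Assume the hypotheses of Theorem \ref{Cthm}. The difference of the two scalar curvatures tends to zero, so both equal the same constant $\bar S$. Let $\DD u=\nabla^{0,1}\bar\partial u$. The linearization of the scalar curvature at the cscK metric $\omega$ is $-L$, where
\[
Lu=\DD^*\DD u=\Delta^2u+\langle\rho,dd^cu\rangle
\]
is the Lichnerowicz operator. Let $\mathfrak k$ be the space of real $u\in\C^\infty_{-\gamma}$ with $\DD u=0$. For such $u$ the field $J\nabla u$ is holomorphic and Killing.

\begin{pro}\label{vel}
The initial velocity $u=\dot\varphi_0$ of the geodesic from $0$ to $\psi$ belongs to $\mathfrak k$.
\end{pro}

\begin{proof}
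Fix $v\in\C_c^\infty(X)$. For small $|s|$ and large $R$, let $\varphi^{s,R}$ be the geodesic from $sv$ to $\chi_R\psi$, and let $\varphi^s$ be the geodesic from $sv$ to $\psi$. The constants in Theorem \ref{A} are uniform in $s$ and $R$. In particular $|\dot\varphi^{s,R}|\leq Cr^{-\gamma}$. By \eqref{stab} and the uniform $\C^{1,1}$ bound, $\dot\varphi_0^{s,R}\to\dot\varphi_0^s$ uniformly as $R\to\infty$, and $\dot\varphi^s_0\to u$ uniformly as $s\to0$.

The function $S(\omega_{\chi_R\psi})-\bar S$ is supported in $\{R\leq r\leq2R\}$ and is $O(R^{-\gamma-4a})$. So \eqref{slope} gives
\[
-\int_X\dot\varphi_0^{s,R}\,(S(\omega_{sv})-\bar S)\,\omega_{sv}^n\leq CR^{\ell-2\gamma-4a}.
\]
Let $R\to\infty$. The function $S(\omega_{sv})-\bar S=-sLv+O(s^2)$ is supported in a fixed compact set, so
\[
s\int_Xu\,Lv\,\omega^n+o(s)\leq0 .
\]
Both signs of $s$ are allowed. Hence $Lu=0$ weakly, and $u\in\C^\infty_b$ by elliptic regularity.

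Convexity in $t$ and \eqref{decay} give $0\leq\psi-u\leq Cr^{-2\gamma-2a}$. By \eqref{gl}, $|\nabla u|\leq Cr^{-\gamma-a}$. The identity $\int\langle\DD u,\DD(\chi_R^4u)\rangle\,\omega^n=0$ and the Cauchy--Schwarz inequality now yield
\begin{equation}\label{cacc}
\int_X\chi_R^4|\DD u|^2\,\omega^n\leq CR^{\ell-2\gamma-4a}\longrightarrow0 .
\end{equation}
Thus $\DD u=0$. The Killing equation gives $\nabla^3u=\Rm*\nabla u=O(r^{-\gamma-3a})$. Taylor's formula along geodesics of length $cr^a$ then gives $\nabla^2u=O(r^{-\gamma-2a})$. The higher derivatives are estimated by differentiating the identity for $\nabla^3u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}]
The space $\mathfrak k$ embeds in the space of Killing fields and is closed under Poisson brackets. So the fields $\nabla u+J\nabla u'$, with $u,u'\in\mathfrak k$, form a finite-dimensional Lie algebra of holomorphic vector fields. They are bounded, hence complete. By Palais' theorem \cite{Palais}, their flows generate a connected Lie group $\mathbf G$ with this Lie algebra. The fields lie in $\C^\infty_{-\gamma-a}$, so by Gronwall's inequality each element of $\mathbf G$ preserves the spaces $\C^\infty_\nu$.

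The flow of $J\nabla u$ preserves $\omega$. The flow $\sigma_t$ of $\frac12\nabla u$ satisfies
\[
\sigma_t^*\omega=\omega+dd^ch_{\sigma_t},\qquad h_{\sigma_t}=\int_0^tu\circ\sigma_s\,ds=tu+O(t^2),
\]
uniformly on $X$. Thus for every $\sigma\in\mathbf G$ we have $\sigma^*\omega=\omega+dd^ch_\sigma$ with $h_\sigma\in\HH_{-\gamma}$. This potential is unique by the maximum principle, so $h_{\sigma'\sigma}=h_\sigma+h_{\sigma'}\circ\sigma$. Elements near the identity are products of short-time flows of a fixed basis of fields. Hence $\sigma\mapsto h_\sigma$ is continuous in the supremum norm.

Give $\mathbf G$ a right-invariant Riemannian metric. There is a $C_0>0$ with $\dist(\sigma_t,1)\leq C_0t\|u\|_\infty$ for all $u\in\mathfrak k$ and $t\geq0$. The function
\[
E(\sigma)=\|\psi-h_\sigma\|_\infty+\frac{\dist(\sigma,1)}{2C_0}
\]
is continuous and proper, so it has a minimum point $\sigma$. Put $\psi'=(\psi-h_\sigma)\circ\sigma^{-1}$ and $N=\|\psi'\|_\infty$. Then $\psi'\in\HH_{-\gamma}$ is the potential of the cscK metric $(\sigma^{-1})^*\omega_\psi$.

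Let $\varphi_t$ be the geodesic from $0$ to $\psi'$. Its initial velocity $u$ lies in $\mathfrak k$ by Proposition \ref{vel}. By \eqref{speed}, $\|u\|_\infty\leq N$ and $\|\psi'-\varphi_t\|_\infty\leq(1-t)N$. For the flow $\sigma_t$ of $\frac12\nabla u$ we have
\[
(\psi-h_{\sigma_t\sigma})\circ\sigma^{-1}=\psi'-h_{\sigma_t}=\psi'-\varphi_t+O(t^2).
\]
Therefore $E(\sigma_t\sigma)\leq E(\sigma)-tN/2+O(t^2)$. Minimality forces $N=0$, that is, $\psi=h_\sigma$.
\end{proof}

\section{Scalar-flat metrics with conical ends}\label{secAC}

In this section $(X,\omega)$ is AC and scalar-flat, so the cone is scalar-flat as well. We may assume $\tau<1$. The curvature of a cone vanishes in the radial direction. In particular, for $n=2$ the Ricci form of the cone has only one eigenvalue that can be nonzero, so the cone is Ricci-flat.

Let $P$ be one of $\Delta$, $d+d^*$, $L$. Let $k$ be its order and $P_C$ its model on the cone. A number $\lambda\in\CC$ is an \emph{indicial root} if $P_C$ annihilates a nonzero homogeneous tensor of rate $\lambda$. The real parts of the roots form a discrete set of \emph{exceptional weights}. We use two standard facts \cite{LM}.
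\begin{enumerate}
\item[(F1)] Suppose that $u\in\C^\infty_\nu$ and $P_Cu\in\C^\infty_{\nu'-k}$ on the end, where $\nu'<\nu$ is not exceptional. Modulo $\C^\infty_{\nu'}$, $u$ is then a finite sum of elements $\sum_j(\log r)^ju_{\lambda,j}$ of $\ker P_C$. Here $u_{\lambda,j}$ is homogeneous of rate $\lambda$, and $\nu'<\re\lambda\leq\nu$. The coefficient of the highest power of $\log r$ lies in $\ker P_C$.
\item[(F2)] If $\nu$ is not exceptional, then $P:\C^{k,\alpha}_\nu\to\C^{0,\alpha}_{\nu-k}$ is Fredholm. It is onto if $P$ has no kernel in $\C^\infty_{k-2n-\nu}$.
\end{enumerate}
Note that $P-P_C$ maps $\C^\infty_\nu$ to $\C^\infty_{\nu-k-\tau}$. Choose $\epsilon_0\in(0,1)$ so that $(0,\epsilon_0)$ contains no exceptional weight of $\Delta$ or $L$, and $(-2,-2+\epsilon_0)$ contains none of $d+d^*$.

\begin{lem}\label{kill}
For every $\gamma>0$ we have $\mathfrak k=0$.
\end{lem}

\begin{proof}
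Let $u\in\mathfrak k$, $V=J\nabla u$ and $N_R=\sup_{r\geq R}r|V|<\infty$. Since $\Rm(\partial_r,\cdot)=O(r^{-2-\tau})$, the Killing equation gives $|\nabla_{\partial_r}\nabla V|\leq CN_Rr^{-3-\tau}$ for $r\geq R$. Integrating twice from infinity along the radial curves yields $N_R\leq CR^{-\tau}N_R$. So the Killing field $V$ vanishes on an open set, hence everywhere, and $u=0$.
\end{proof}

\begin{lem}\label{forms}
Let $r^{\lambda+2}(\frac{dr}r\wedge\eta_1+\eta_2)$ be a nonzero closed and coclosed $2$-form on the cone, where $\eta_j$ is a $j$-form on $Y$. Then $\lambda$ is real and $\lambda\notin(2-2n,-2)$. If the cone is Ricci-flat, then also $\lambda\notin(-2,0)$. If $\lambda=-2$, then $\eta_2$ is harmonic and $(n-2)\eta_1=0$.
\end{lem}

\begin{proof}
The equations on $Y$ are
\[
d\eta_1=(\lambda+2)\eta_2,\qquad d^*\eta_2=(\lambda+2n-2)\eta_1,\qquad d^*\eta_1=0,\qquad d\eta_2=0 .
\]
If $\lambda=-2$, then $dd^*\eta_2=0$, so $d^*\eta_2=0$. Otherwise $\eta_1\neq0$, and $(\lambda+2)(\lambda+2n-2)$ is an eigenvalue of the Hodge Laplacian on coclosed $1$-forms. In particular it is nonnegative. If the cone is Ricci-flat, then $\Ric_Y=(2n-2)g_Y$. The Bochner--Yano formula for coclosed forms,
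\[
\|d\eta_1\|^2=\tfrac12\|\mathcal L_{\eta_1^\sharp}g_Y\|^2+2(2n-2)\|\eta_1\|^2,
\]
shows that the eigenvalue is then at least $2(2n-2)$.
\end{proof}

Other $dd^c$-lemmas are proved in \cite{CH} when $\Ric\geq0$, and in \cite{YaoMass} for Ricci-flat cones. The proof of the next one uses no curvature condition.

\begin{lem}\label{ddc}
Let $0<\epsilon<\epsilon_0$. Every exact real $(1,1)$-form $\alpha\in\C^\infty_{-2+\epsilon}$ equals $dd^c\psi$ for some $\psi\in\C^\infty_\epsilon$.
\end{lem}

\begin{proof}
By (F2) and the maximum principle, we can solve $\Delta\psi=\tr_\omega\alpha$ with $\psi\in\C^\infty_\epsilon$. The form $\theta=\alpha-dd^c\psi$ is exact and primitive, hence coclosed. We lower its weight by repeated use of (F1). Only $2$-forms occur in its expansion.

Suppose that a term of rate $-2$ occurs, with top coefficient $\frac{dr}r\wedge\eta_1+\eta_2$. The form $\theta$ is exact on each slice $\{r\}\times Y$, so $\eta_2$ is exact. It is also harmonic, so $\eta_2=0$. If $n\geq3$, then $\eta_1=0$ by Lemma \ref{forms}. If $n=2$, the top coefficient is anti-self-dual because $\theta$ is, and again $\eta_1=0$. So no such term occurs. Lemma \ref{forms} now gives $\theta\in\C^\infty_\nu$ for some $\nu<-n$.

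Write $\theta=d\xi$. Since $\theta$ is primitive, there is a $c_n>0$ with
\[
c_n\int_{r\leq R}|\theta|^2\omega^n=-\int_{r\leq R}\theta^2\wedge\omega^{n-2}=-\int_{r=R}\xi\wedge\theta\wedge\omega^{n-2}.
\]
The last integral does not change if $\xi$ is replaced by another primitive of $\theta|_{r=R}$. Hodge theory on $Y$ provides one of size $O(R^{\nu+1})$. The integral is thus $O(R^{2\nu+2n})$, and $\theta=0$.
\end{proof}

On a Ricci-flat cone $L_C=\Delta_C^2$, and the indicial roots are read off from the spectrum of $Y$. In general they are not, but the central gap persists.

\begin{pro}\label{gap}
On a scalar-flat K\"ahler cone, every homogeneous solution of $L_Cf=0$ whose rate satisfies $4-2n\leq\re\lambda\leq0$ is a multiple of $1$ or of $r^{4-2n}$. A solution of the form $\sum_j(\log r)^j\phi_j$, with $\phi_j\in\C^\infty(Y)$, is constant if $n\geq3$ and equals $c_0+c_1\log r$ if $n=2$.
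\end{pro}

\begin{proof}
The Reeb field $\xi=J_C(r\partial_r)$ is Killing and commutes with $L_C$. It can therefore be diagonalized on the finite-dimensional space of $\phi$ with $L_C(r^\lambda\phi)=0$. So let $f=r^\lambda\phi$ with $\xi\phi=im\phi$, $m\in\RR$, and $\|\phi\|_{L^2(Y)}=1$. Since $L_C$ is real, we may assume $m\geq0$ after complex conjugation.

Let $Z=(r\partial_r)^{1,0}$. Then $|Z|^2=r^2/2$ and $\bar Zf=qf$, where $q=(\lambda-m)/2$. For $V,V'$ of type $(1,0)$, the identities $\nabla_{\bar V}\bar Z=\bar V$ and $\DD(r^2)=0$ give
\begin{equation}\label{comps}
\begin{aligned}
\DD f(\bar V,\bar Z)&=(q-1)\bar Vf,\\
\DD f(\bar V,\bar V')&=r^\lambda\,\DD\phi(\bar V,\bar V')\qquad\text{if }V,V'\perp Z .
\end{aligned}
\end{equation}

Put $\lambda'=4-2n-\lambda$, $q'=(\lambda'-m)/2$ and $f'=r^{\overline{\lambda'}}\phi$. Integrate $(L_Cf)\overline{f'}=0$ by parts over $\{1\leq r\leq2\}$. The boundary integrand has rate $\lambda+\lambda'-3=1-2n$, so the two boundary terms cancel. By homogeneity, $\int_{r=1}\langle\DD f,\DD f'\rangle=0$. By \eqref{comps}, this says
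\begin{equation}\label{ind}
(q-1)(q'-1)\big(qq'+\|\bar\partial_b\phi\|^2\big)+\tfrac14\|\DD_b\phi\|^2=0,
\end{equation}
where the subscript $b$ denotes restriction to $\bar Z^\perp$. For $\lambda=x+iy$ with $4-2n\leq x\leq0$,
\[
4\re(qq')=(m-x)(m+x+2n-4)+y^2\geq0 .
\]
Hence $Q=(q-1)(q'-1)=qq'+n+m-1$ has positive real part. Divide \eqref{ind} by $Q$ and take real parts. All three terms are nonnegative, so they all vanish. This forces $y=0$, $m=0$, $x\in\{0,4-2n\}$ and $\bar\partial_b\phi=0$. Then $\phi$ is a dilation-invariant holomorphic function, so it is constant.

On radial functions $L_C=\Delta_C^2$, because the Ricci form is trace-free and annihilates $Z$. Being formally self-adjoint, $L_C$ therefore commutes with averaging over $Y$. Consider the part of a solution $\sum_j(\log r)^j\phi_j$ with zero average. Its top coefficient is constant by the first assertion, so this part vanishes. The radial part is determined by
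\[
4\Delta_C^2r^\lambda=\lambda(\lambda-2)(\lambda+2n-4)(\lambda+2n-2)\,r^{\lambda-4}.
\]
The root $\lambda=0$ is simple for $n\geq3$ and double for $n=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Put $\omega=\omega_0$, $\alpha=\omega_1-\omega_0$ and $F=\log(\omega_1^n/\omega_0^n)$.

\subsubsection*{Step 1: Reduction of {\rm(i)} to {\rm(ii)}}
Suppose that the cone is Ricci-flat, so that $\rho\in\C^\infty_{-2-\tau}$. Suppose also that $\alpha\in\C^\infty_\nu$ with $-2<\nu\leq-\tau$. Since both metrics are scalar-flat,
\[
\Delta_{\omega_1}F=\tr_{\omega_1}\rho-\tr_{\omega_0}\rho\in\C^\infty_{\nu-2-\tau}.
\]
Take a weight $\nu'$, not exceptional for any of our operators, with $\max(\nu-\tau,-2)<\nu'<\nu$. The Laplacian has no exceptional weight in $(2-2n,0)$, so $F\in\C^\infty_{\nu'}$ by (F1). As $F-\tr_\omega\alpha\in\C^\infty_{2\nu}$, we get $\tr_\omega\alpha\in\C^\infty_{\nu'}$.

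By the K\"ahler identities, $d^*\alpha$ is a constant multiple of $d^c\tr_\omega\alpha$. Thus $(d+d^*)\alpha\in\C^\infty_{\nu'-1}$. Now (F1) and Lemma \ref{forms} give $\alpha\in\C^\infty_{\nu'}$. Iterating, we find $\alpha\in\C^\infty_{-2+\epsilon}$ for every $\epsilon>0$.

\subsubsection*{Step 2: Decay of the potential}
Assume (ii), with $\epsilon>0$. By Lemma \ref{ddc}, $\alpha=dd^c\psi$ with $\psi\in\C^\infty_\epsilon$. Whenever $\psi\in\C^\infty_\nu$ with $\nu<1$, the equations $S(\omega_\psi)=S(\omega)=0$ give $L\psi\in\C^\infty_{2\nu-6}$, and hence $L_C\psi\in\C^\infty_{\nu-4-\tau}$. Apply (F1) and Proposition \ref{gap} repeatedly, and subtract a constant from $\psi$. If $n\geq3$, we obtain $\psi\in\C^\infty_{-\gamma}$ for every $\gamma<2n-4$, and so for some $\gamma>n-2$.

If $n=2$, we obtain $\psi-c_1\log r\in\C^\infty_{-\gamma}$ for some $\gamma\in(0,\tau)$. Then $F-c_1r^{-2}\in\C^\infty_{-2-\gamma}$. Scalar-flatness gives
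\[
0=\Ric(\omega_1)\wedge\omega_1-\rho\wedge\omega_0=d\big(d^c\psi\wedge\rho-d^cF\wedge\omega_1\big).
\]
Integrate over $\{r\leq R\}$. The cone is Ricci-flat, so the first boundary term is $O(R^{-\tau})$. The second converges to $c_1$ times a nonzero constant. Hence $c_1=0$; compare the mass formula of \cite{HL}.

In all cases $\psi\in\HH_{-\gamma}$ with $\gamma$ admissible. The group $\mathbf G$ in the proof of Theorem \ref{Cthm} is trivial by Lemma \ref{kill}. Therefore $\omega_1=\omega_0$.
\end{proof}

\section{Nonuniqueness below quadratic decay}

We prove Theorem \ref{E}. We may assume $\epsilon<1$.

\subsubsection*{Step 1: The background metric}
We use the Calabi ansatz, in the form of \cite{HS}. Let $M$ be a Riemann surface of genus two with $\Ric(\omega_M)=-\omega_M$. Let $B=M\times\CC\PP^{n-2}$ and $\omega_B=\omega_M+\omega_{FS}$, where $\Ric(\omega_{FS})=(n-1)\omega_{FS}$. Then
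\[
S(\omega_B)=(n-1)(n-2)-1=:n(n-1)b>0,
\]
and $\omega_B$ is a curvature form of the ample bundle $\mathcal L=K_M\boxtimes\OO(1)$. Let $X$ be the total space of $\mathcal L^{-1}$. Let $y$ be the logarithm of the squared norm, so that $dd^cy=\omega_B$ off the zero section.

For a convex function $H(y)$, put $x=H'$ and $\vartheta(x)=H''$. The metric $\omega=dd^cH=x\,\omega_B+\vartheta\,i\partial y\wedge\bar\partial y$ has
\[
S(\omega)=x^{-1}S(\omega_B)-x^{1-n}(x^{n-1}\vartheta)''.
\]
Define $x(y)\in(1,\infty)$ by $dx/dy=\vartheta(x)$, where
\[
x^{n-1}\vartheta=b(x^n-1)+(1-nb)(x-1).
\]
Then $S(\omega)=0$, $\vartheta(1)=0$, $\vartheta'(1)=1$, and $\vartheta>0$ for $x>1$. So $x-1$ is a smooth function of $e^y$ with positive derivative at $0$, and $\omega$ extends to a K\"ahler metric on $X$. At infinity $x=\frac b2r^2(1+O(r^{2-2n}))$, where $r^2$ is a constant multiple of $e^{by}$. Thus $\omega$ is AC of rate $2n-2$, with
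\[
\omega_C=\tfrac b2r^2\big(\omega_B+b\,i\partial y\wedge\bar\partial y\big),\qquad\Ric(\omega_C)=\Ric(\omega_B)-nb\,\omega_B .
\]
The Ricci eigenvalue of the cone along $M$ is $-kr^{-2}$, where $k=2(1+nb)/b$ depends only on $n$.

\subsubsection*{Step 2: A small indicial root}
Let $\phi$ be a first nonconstant eigenfunction of $M$, pulled back to the cone. Then $\Delta_C\phi=-\eta r^{-2}\phi$, where $\eta>0$ is a fixed multiple of $\lambda_1(M)$. Since $\Ric(\omega_C)$ is trace-free and horizontal,
\[
\langle\Ric(\omega_C),dd^c(r^\lambda\phi)\rangle=k\eta\,r^{\lambda-4}\phi .
\]
So $L_C(r^\lambda\phi)=p_\eta(\lambda)\,r^{\lambda-4}\phi$, where
\[
p_\eta(\lambda)=\big(\tfrac12\lambda(\lambda+2n-2)-\eta\big)\big(\tfrac12(\lambda-2)(\lambda+2n-4)-\eta\big)+k\eta .
\]
We have $p_\eta(0)>0$ and $p_0(\epsilon)<0$. Pinching a separating geodesic makes $\lambda_1(M)$ arbitrarily small \cite{Buser}. We can therefore fix $M$ so that $p_\eta$ has a root $\lambda\in(0,\epsilon)$.

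\subsubsection*{Step 3: Deforming the metric}
Let $\nu>0$ be nonexceptional. An element $u$ of $\ker L\cap\C^\infty_{4-2n-\nu}$ satisfies $\DD u=0$, as in \eqref{cacc}, and so vanishes by Lemma \ref{kill}. By (F2), $L$ is onto at the weight $\nu$.

Choose nonexceptional weights $0<\nu'<\lambda<\nu<\epsilon$. Cut off $r^\lambda\phi$ near the zero section and correct it using surjectivity at $\nu'$. This gives $f\in\ker L$ with $f-r^\lambda\phi\in\C^\infty_{\nu'}$ on the end. Moreover $dd^cf\neq0$, since $Z\bar Z(r^\lambda\phi)=\frac14\lambda^2r^\lambda\phi$.

By the implicit function theorem in $\C^{4,\alpha}_\nu$, there is a curve $\psi_s=sf+o(s)$ with $S(\omega_{\psi_s})=0$. Schauder estimates on rescaled annuli give $\psi_s\in\C^\infty_\nu$. For small $s\neq0$ we have $\omega_s:=\omega_{\psi_s}\neq\omega$.

\subsubsection*{Step 4: Excluding automorphisms}
Suppose that $\sigma^*\omega=\omega_s$ for a biholomorphism $\sigma$. Then $r\circ\sigma$ is comparable to $r$ at infinity. Also $\sigma$ preserves the zero section, which is the union of the compact subvarieties of positive dimension.

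A holomorphic function is fiberwise homogeneous of degree $j$ exactly when it vanishes to order at least $j$ along the zero section and is $O(e^{jy/2})$ at infinity. So $\sigma^*$ preserves each of these spaces. They separate points off the zero section, and hence $\sigma$ commutes with fiberwise multiplication.

Rescaling the identity $\sigma^*\omega=\omega_s$ towards infinity now gives $\sigma^*\omega_C=\omega_C$. Thus $\sigma$ preserves $r=|r\partial_r|$, hence $y$, hence $\omega=dd^cH(y)$. This contradicts $\omega_s\neq\omega$ and proves Theorem \ref{E}.\qed

\section{Semidefinite Ricci curvature}

\begin{proof}[Proof of Theorem \ref{F}]
Let $\theta=\pm\Ric(\omega)\geq0$. This form is closed and is $O(r^{-2-\tau})$. Fix $0<2\epsilon<\tau$ and put $s=\log r^2$ and $h=s+e^{-\epsilon s}$. On the cone, for large $r$,
\[
dd^ch=(1-\epsilon e^{-\epsilon s})\,dd^cs+\epsilon^2e^{-\epsilon s}\,ds\wedge d^cs\geq c\,r^{-2-2\epsilon}\omega_C .
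\]
Replacing $J_C$ by $J$ causes an error $O(r^{-2-\tau})$. So $h$ is strictly plurisubharmonic on $X$ for large $r$. Extend it to a plurisubharmonic function on $X$ by taking a regularized maximum with a large constant. Then
\[
0\leq\int_{r\leq R}\theta\wedge(dd^ch)^{n-1}=\int_{r=R}\theta\wedge d^ch\wedge(dd^ch)^{n-2}=O(R^{-\tau}).
\]
Hence $\theta$ vanishes wherever $dd^ch>0$, so it has compact support.

By Grauert's theorem \cite{Grauert}, a manifold with an exhaustion that is strictly plurisubharmonic near infinity is a proper modification of a Stein space. So there are holomorphic functions $f_1,\dots,f_n$ on $X$ whose differentials are independent on a dense open set. Stokes' theorem gives $\int_X\theta\wedge(dd^c\sum|f_j|^2)^{n-1}=0$. Therefore $\theta=0$.
\end{proof}

\end{document}
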